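\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{[\![ #1 ]\!]}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
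\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On Mazur's conjecture over complex cubic fields\\ and over division fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \footnotesize
\noindent We prove Mazur's conjecture that the dual Selmer group over a
cyclotomic $\Zp$-extension is torsion, together with the vanishing of its
$\mu$-invariant, in two situations where the base field is not abelian.
In the first, $p=2$, the base is any complex cubic field in which $2$ splits
completely, and the abelian variety is ordinary at $2$, has rational
$2$-torsion and is of arbitrary dimension. We give an exact formula, in
local terms, for the rank of the dual Selmer group modulo $2$. It shows that
this group is torsion with $\mu=0$ precisely when four subspaces of the
$2$-torsion satisfy a semistability condition. In the second, $p$ is $2$ or
$3$ and $E/\Q$ is a $p$-ordinary elliptic curve whose mod $p$ image is dihedral
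of order $2p+2$. We show that the dual Selmer groups over the cyclotomic
$\Zp$-extensions of all the fields $\Q(E[p^n])$ are torsion with $\mu=0$ if
and only if a certain quadratic subfield of $\Q(E[p])$ is imaginary. No
assumption is made on class groups, Selmer groups or $L$-values.
\end{abstract}

\section{Introduction}

Let $p$ be a prime, $F$ a number field and $F^{\cyc}$ the cyclotomic
$\Zp$-extension of $F$. Let $A$ be an abelian variety over $F$ with good
ordinary reduction at the primes above $p$, and let $X(A/F^{\cyc})$ be the
Pontryagin dual of its $p$-primary Selmer group over $F^{\cyc}$. Mazur
\cite{Maz} conjectured that this is a torsion module over the Iwasawa algebra
$\La$ of $\Gal(F^{\cyc}/F)$. He proved this when the Selmer group over $F$ is
finite. By Kato \cite{Ka} and Rohrlich \cite{Ro}, it also holds when $A$ is
an elliptic curve over $\Q$ and $F/\Q$ is abelian. The stronger property of
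being torsion with $\mu=0$ passes to finite Galois $p$-extensions
(see \cite{HM}). Much less is known over other non-abelian fields, where no
counterpart of Rohrlich's nonvanishing theorem is available. In this paper we
decide exactly when the stronger property holds in two such situations.

In the first situation $p=2$, and $F$ is a cubic field with one real place
$v_0$ and three primes $v_1,v_2,v_3$ above $2$. We suppose that
$A[2]\subseteq A(F)$. Each $v_i$ singles out a subspace $C_i$ of $A[2]$,
namely the Kummer image for $i=0$ and the $2$-torsion of the formal group for
$i=1,2,3$. We prove in Theorem \ref{cubic} that
\[
\rank_{\La/2}\big(X(A/F^{\cyc})/2\big)=
\max_{U\subseteq A[2]}\Big(\sum_{i=0}^3\dim (U\cap C_i)-2\dim U\Big).
\]
Hence Mazur's conjecture holds, with $\mu=0$, whenever the right side is zero.
For an elliptic curve this says that no three of the four lines $C_i$ coincide.
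The abelian variety need not come from $\Q$ and is not assumed to be modular.
It has long been known that finite Galois submodules give lower bounds for
$\mu$-invariants (see \cite{Maz, PR, Dr}), so the content of the formula is the
upper bound. The closest earlier results are those of Greenberg
\cite[Propositions 5.10, 5.13 and 5.14]{Gr} and Greenberg--Vatsal \cite{GV} for
elliptic curves over $\Q$ with a rational isogeny; see also the recent preprint
\cite{LY}. They rest on the Ferrero--Washington theorem, which does not apply to
a complex cubic field.

The second situation concerns the division tower $F_\infty=\Q(E[p^\infty])$ of
an elliptic curve $E/\Q$ with good ordinary reduction at $p$. Write
$G=\Gal(F_\infty/\Q)$ and $H=\Gal(F_\infty/\Q^{\cyc})$. A conjecture going back
to Harris \cite{Har} says that $X(E/F_\infty)$ is torsion over $\Zp\ps{G}$, and
the main conjecture of \cite{CFKSV} is formulated under the stronger
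$\mathfrak{M}_H(G)$-property. Both follow if $X(E/F_\infty)$ is finitely
generated over $\Zp\ps{H}$. Coates and Howson \cite{CH} derived such finite
generation, for $p\geq5$, from Mazur's conjecture with $\mu=0$ over
$\Q(E[p])$. When $E[p]$ is irreducible, that hypothesis generally involves the
twists of $E$ by non-abelian Artin representations. We treat the case where
$p\in\{2,3\}$ and $\Gal(\Q(E[p])/\Q)$ is dihedral of order $2p+2$. Let $K$ be
the quadratic subfield of $\Q(E[p])$, taken to be the one unramified at $3$ if
$p=3$. Theorem \ref{division} states that $X(E/F_\infty)$ is finitely generated
over $\Zp\ps{H}$ if and only if $K$ is imaginary. In that case Mazur's
conjecture holds with $\mu=0$ over every number field in $F_\infty$. We stress
that we do not prove the conjectures of Mazur and Harris outside the classes
just described.

The proofs take place modulo $p$. Up to finite groups, the $p$-torsion of a
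Selmer group depends only on $A[p]$ and its local subspaces, so information can
be moved from one abelian variety to another. The starting point is the
finiteness of a residual Selmer group of an elliptic curve over $\Q^{\cyc}$.
Its analytic counterpart for $p=2,3$ is a recent theorem of He and Yan
\cite[Corollary 1.13]{HY}; for large $p$, see Geng and Zhai \cite{GZ}. We
include a short proof of the form that we need, which covers the odd branch as
well. Kato's integral divisibility theorem excludes both $p=2$ and dihedral
images, so we pass to the algebraic side by a direct version of Kolyvagin's
argument. (Kato's Euler system at $2$ is also studied in \cite{BT}.)

For a complex cubic field, the position of the global cohomology of $\F_2$
inside the local cohomology is described by a single element $t$ of
$\F_2((T))$. Three auxiliary elliptic curves over $\Q$ show that
$t\neq0,1,\infty$. But then $t$ is transcendental over $\F_2$, and the
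computation of the residual Selmer group of $A$ becomes a generic problem in
linear algebra. For division fields, we use the fact that the constituents of
$E[p]\ot E[p]$ are either characters or isomorphic to $E[p]$, and we separate
them by means of complex conjugation. This step resembles, modulo $p$, the
decomposition behind Dasgupta's factorization formula \cite{Da}.

Section \ref{Algebraic} contains the linear algebra and group theory that we
need. Section \ref{Arithmetic} introduces the residual Selmer groups and
collects the input from class groups, modular symbols and Kato's Euler system.
The two theorems are proved in Section \ref{Main}. Section \ref{Misc} gives
examples and indicates the limits of the method.

\section{Algebraic Preliminaries} \label{Algebraic}

\subsection{Iwasawa modules modulo $p$}

Let $\Ga\cong\Zp$ and $\La=\Zp\ps{\Ga}=\Zp\ps{T}$, where $1+T$ is a generator
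of $\Ga$. Put $\Lb=\La/p=\F_p\ps{T}$, and let $k$ be its field of fractions.
Let $X$ be a finitely generated $\La$-module whose $p$-primary submodule has
$s$ elementary factors $\La/p^{\al_i}$. Then
\[ \rank_{\Lb}(X/p)=\rank_{\La}(X)+s \]
(see \cite[Lemma 2.4.1]{Lim}). Thus $X/p$ is finite if and only if $X$ is
torsion with $\mu=0$, and this holds if and only if $X$ is finitely generated
over $\Zp$.

For a cofinitely generated $\Lb$-module $D$ with Pontryagin dual $D^\vee$, put
\[ \V(D)=\Hom_{\Lb}(D^{\vee},k). \]
The functor $\V$ is covariant and exact, and $\V(D)=0$ exactly when $D$ is
finite. The dimension $r$ of $\V(D)$ is the corank of $D$, and
$\dim_{\F_p}D^{\Ga^{p^n}}=rp^n+O(1)$.

\subsection{Four subspaces}

Let $B$ be a finite-dimensional $\F_2$-vector space with subspaces
$C_0,C_1,C_2,C_3$. For a subspace $U$ of $B$, put
\begin{equation}\label{delta}
\delta(U)=\sum_{i=0}^3\dim(U\cap C_i)-2\dim U.
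\end{equation}
Given an element $t$ of a field $k\supseteq\F_2$, put
$(x_0,x_1,x_2,x_3)=(0,1,t,1+t)$ and
\[ Z_t=\{(a,b)\in (B\ot k)^2 : a+x_ib\in C_i\ot k \text{ for } 0\leq i\leq3\}. \]

\begin{lem}\label{four}
If $t$ is transcendental over $\F_2$, then $\dim_kZ_t=\max_U\delta(U)$.
\end{lem}

\begin{proof}
The equations defining $Z_t$ have coefficients in $\F_2[t]$. It therefore
suffices to prove the formula for $k=\overline{\F}_2$ and all but finitely many
$t\in k$. Define $\delta$ on subspaces of $B\ot k$ by the same formula. We have
$\delta(U+U')+\delta(U\cap U')\geq\delta(U)+\delta(U')$. So there is a unique
largest subspace at which $\delta$ is maximal, and it is defined over $\F_2$ by
Galois descent. We may thus extend scalars to $k$ throughout.

The pairs of $Z_t$ lying in $U^2$ are cut out by $\sum_i\dim U/(U\cap C_i)$
linear equations. Hence $\dim Z_t\geq\delta(U)$ for every $U$.

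For the opposite inequality, view $M=(B;C_0,\dots,C_3)$ as a representation of
the tame quiver $\widetilde D_4$. We use the standard facts on such
representations found in \cite[\S3.6]{Rin}. Let $M_t$ be the plane $k^2$ with
the four lines spanned by the vectors $(1,x_i)$. Then $Z_t=\Hom(M_t,M)$. For
$t\neq0,1$ the lines are distinct, so $M_t$ is simple regular. Since
\[ \frac{(x_0-x_2)(x_1-x_3)}{(x_0-x_1)(x_2-x_3)}=t^2, \]
these $M_t$ are pairwise non-isomorphic. Write $M=P\oplus Q\oplus I$ with $P$
preprojective, $Q$ regular and $I$ preinjective. Then $\Hom(M_t,P)=0$ and
$\Ext^1(M_t,I)=0$. Also $\Hom(M_t,Q)=0$ for all but finitely many $t$, because
$Q$ has finite length in the abelian category of regular representations. For
these $t$, the Euler form gives
\[ \dim Z_t=\dim\Hom(M_t,I)-\dim\Ext^1(M_t,I)=\delta(U), \]
where $U\subseteq B$ is the ambient space of the summand $I$.
\end{proof}

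\subsection{Functions on the cusps}

Let $N$ be a positive integer prime to $p$. By a theorem of Vaserstein
\cite{Va} (see also \cite{Lie}), the matrices
$\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\Nx&1\end{smallmatrix}\right)$ with
$x\in\Z[1/p]$ generate the group of all
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in
\mathrm{SL}_2(\Z[1/p])$ with $a\equiv d\equiv1$ and $c\equiv0$ modulo $N$.

\begin{lem}\label{cusps}
Let $\beta:\mathbb{P}^1(\Q)\to\F_p$ satisfy
$\beta(\gamma r)=\beta(\gamma\infty)+\beta(r)$ for all $\gamma\in\Ga_0(N)$ and
all $r$. If $\beta$ is constant on $\Z[1/p]$, then $\beta(\gamma\infty)=0$ for
every $\gamma\in\Ga_1(N)$.
\end{lem}

\begin{proof}
Note that $\beta(\infty)=0$. Let $\mathcal{G}$ be the group of matrices in
$\mathrm{SL}_2(\Z[1/p])$ whose lower left entry is divisible by $N$. The first
column of $g\in\mathcal G$ is a power of $p$ times a primitive integral vector.
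Hence $g=\gamma b$ with $\gamma\in\Ga_0(N)$ and $b\in\mathcal G$ upper
triangular. Since $b0\in\Z[1/p]$, we get
\[ \beta(g0)-\beta(g\infty)=\beta(b0)-\beta(\infty)=\beta(0). \]
The function $g\mapsto\beta(g\infty)$ on $\mathcal G$ is therefore right
invariant under the stabilizer of $0$ as well as under that of $\infty$. By
Vaserstein's theorem it is constant on $\Ga_1(N)$.
\end{proof}

\section{Arithmetic Preliminaries} \label{Arithmetic}

We write $S$ for a finite set of places of $\Q$ which contains $p$, $\infty$
and all the primes below a ramified prime of the fields and Galois modules
under discussion. For a field $\mathcal M$ unramified outside $S$, let
$G_S(\mathcal M)$ be the Galois group of its maximal extension unramified
outside $S$. We often use that a finite prime of a number field $M$ has only
finitely many primes of $M^{\cyc}$ above it.

\subsection{Residual Selmer groups}

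Let $W$ be a finite $\F_p[G_S(F)]$-module, with a subspace $W_v$ stable under
the decomposition group for each prime $v\mid p$ of $F$. For an extension
$\mathcal M$ of $F^{\cyc}$ unramified outside $S$, put
\[ R(W/\mathcal M)=\ker\Big(H^1(G_S(\mathcal M),W)\lra
\prod_{w\mid p}H^1(\mathcal M_w,W/W_w)\Big), \]
where $W_w$ is the subspace attached to $w$ by the prime below it. No condition
is imposed at the other places of $S$. If $A$ has good ordinary reduction above
$p$ and $W=A[p]$, we take $W_v$ to be the $p$-torsion of the formal group. In
this case, $R^+(A[p]/\mathcal M)$ denotes the subgroup of classes which die in
$H^1(\mathcal M_w,A)$ at every real place $w$. It equals $R(A[p]/\mathcal M)$
if $\mathcal M$ is totally imaginary.

\begin{lem}\label{residual}
Let $M$ be a finite extension of $F$.
\begin{enumerate}
\item[$(a)$] For a finite prime $v$ of $M$, the group
$\bigoplus_{w\mid v}H^1(M^{\cyc}_w,W)$ is finite if $v\nmid p$, and has corank
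$[M_v:\Qp]\dim W$ if $v\mid p$. The corank of $H^1(G_S(M^{\cyc}),\mu_p)$ is at
least the number of infinite places of $M$.
\item[$(b)$] The rank of $X(A/M^{\cyc})/p$ over $\Lb$ is equal to the corank of
$R^+(A[p]/M^{\cyc})$.
\item[$(c)$] Let $\mathcal M/M^{\cyc}$ be Galois and unramified outside $S$,
with group a compact $p$-adic Lie group $P$, possibly finite. Then
$R(W/M^{\cyc})\to R(W/\mathcal M)^P$ has finite kernel and cokernel. If $P$ is
pro-$p$ and $R(W/M^{\cyc})$ is finite, then $R(W/\mathcal M)^\vee$ is finitely
generated over $\F_p\ps{P}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply the local Euler characteristic formula, Kummer theory and
Dirichlet's unit theorem to the layers of $M^{\cyc}/M$.

For (b), let $\Sigma$ be the inverse image of the Selmer group in
$H^1(G_S(M^{\cyc}),A[p])$. It maps onto $\Sel(A/M^{\cyc})[p]$ with finite
kernel. We compare its local conditions with those of $R^+$. They agree at
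infinite places. At the finite primes of $S$ not above $p$, the local
cohomology is finite. For $w\mid p$, a class dies in $H^1(M^{\cyc}_w,A)$ if
and only if it dies in $H^1(M^{\cyc}_w,\tilde A[p^\infty])$, where $\tilde A$
is the reduction \cite[Proposition 4.3]{CG}. The map from
$H^1(M^{\cyc}_w,\tilde A[p])$ to the latter group has finite kernel. So
$\Sigma$ and $R^+$ are commensurable.

For (c), the cohomology groups of a compact $p$-adic Lie group with finite
coefficients are finite. Apply this to $P$ and to its decomposition groups
above $p$. The first assertion then follows from the inflation-restriction
sequences, and the second from Nakayama's lemma.
\end{proof}

\subsection{Abelian fields}

\begin{lem}\label{abelian}
Let $M$ be an imaginary abelian field containing $\mu_p$, let $c$ be complex
conjugation, and put $\mathcal H=H^1(G_S(M^{\cyc}),\F_p)$.
\begin{enumerate}
\item[$(a)$] Only finitely many classes of $\mathcal H$ vanish at all the
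primes above $p$.
\item[$(b)$] The group $(1+c)\mathcal H$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
By Ferrero and Washington \cite{FW}, the unramified Iwasawa module of
$M^{\cyc}$ is finitely generated over $\Zp$, and the class groups of the layers
$M_n$ have bounded $p$-rank. By Lemma \ref{residual}(a), a subgroup of finite
index of the group in (a) consists of everywhere unramified classes. This
proves (a).

By the Kummer sequence, the units of $M_n$ span a subspace of bounded
codimension in $H^1(G_S(M_n),\mu_p)$. For a unit $u$, the quotient $u/\bar u$
is a root of unity. Hence $1-c$ has bounded rank on $H^1(G_S(M_n),\mu_p)$.
As $c$ acts on $\mu_p$ by $-1$, this gives (b).
\end{proof}

\subsection{Modular symbols} \label{symbols}

We shall consider elliptic curves satisfying the following condition.

\medskip\noindent
$\mathbf{(Dih)}$: The prime $p$ is $2$ or $3$, the curve $E/\Q$ has good
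ordinary reduction at $p$, and the Galois group $\Delta$ of $L=\Q(E[p])$ over
$\Q$ is dihedral of order $2p+2$.

\medskip
Under this condition $E[p]$ is absolutely irreducible. If $p=2$, let $K$ be the
quadratic subfield of $L$. It is imaginary exactly when $E$ has negative
discriminant. If $p=3$, an inertia group at $3$ in $\Delta$ is generated by an
element with eigenvalues $1$ and $-1$. Its centralizer $C$ is a split Cartan
subgroup, has index $2$ in $\Delta$, and contains the decomposition group. Let
$K$ be the fixed field of $C$. Then $3$ splits in $K$ and ramifies in the other
two quadratic subfields of $L$.

\textit{From here to the end of Subsection \ref{overQ}, we assume
$\mathbf{(Dih)}$ and that $K$ is imaginary.} We fix a Dirichlet character
$\eps$. It is trivial if $p=2$, and it is either trivial or the character
$\omega$ of conductor $3$ if $p=3$. Since $p\leq3$, we have
\[ \Ga=\Gal(\Q^{\cyc}/\Q)=\Zp^\times/\{\pm1\}\cong 1+2p\Zp. \]
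For $m\geq2$, put $\Ga_m=(\Z/p^m)^\times/\{\pm1\}$. We write $\gamma_a$ for the
image of $a$ in $\Ga$ or $\Ga_m$, and $\sigma_a$ for the automorphism
$\zeta\mapsto\zeta^a$ of a cyclotomic field. We also fix embeddings of
$\overline\Q$ into $\mathbb C$ and $\overline\Q_p$.

Let $N$ be the conductor of $E$, let $f=\sum a_nq^n$ be its newform, and let
$\al$ be the unit root of $X^2-a_pX+p$. Let $\mathcal P_E$ be the period lattice
of a N\'eron differential $\omega_E$. Let $\Omega$ generate
$\mathcal P_E\cap\R$ if $\eps=1$, and $\mathcal P_E\cap i\R$ if $\eps=\omega$.
For $r\in\mathbb P^1(\Q)$, put
\[ \lambda(r)=2\pi i\int_{\infty}^rf(z)\,dz,\qquad
[r]=\frac{\lambda(r)+\eps(-1)\lambda(-r)}{\Omega}. \]

\begin{lem}\label{nonconstant}
The numbers $[r]$ lie in $\Z_{(p)}$, and $[r]$ is not constant modulo $p$ as
$r$ runs over $\Z[1/p]$.
\end{lem}

\begin{proof}
Let $\mathcal P_f=\{\lambda(\gamma\infty):\gamma\in\Ga_0(N)\}$. As $E[p]$ is
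irreducible, $E$ is linked to the optimal curve in its class by an isogeny of
degree prime to $p$. The Manin constant is prime to $p$ because $p\nmid N$
\cite{AU}. Hence $\mathcal P_f\ot\Z_{(p)}=\mathcal P_E\ot\Z_{(p)}$. When $p=2$
the discriminant is negative, so that $x\mapsto x+\bar x$ maps $\mathcal P_E$
onto $\mathcal P_E\cap\R$. In all cases, therefore,
$\phi(\gamma)=[\gamma\infty]$ is a homomorphism $\Ga_0(N)\to\Z_{(p)}$ whose
reduction $\bar\phi$ modulo $p$ is nonzero.

The commutator subgroup of $\Delta$ contains an element with no nonzero fixed
vector in $E[p]$. By Chebotarev's theorem, there is a prime
$\ell\equiv1\pmod{Np}$ with $a_\ell\not\equiv\ell+1\pmod p$. The cusps $\ell r$
and $(r+j)/\ell$ are all $\Ga_0(N)$-equivalent to $r$. The Hecke relation thus
gives $(a_\ell-\ell-1)\lambda(r)\in\mathcal P_f$, and so $[r]\in\Z_{(p)}$.

If $[r]$ were constant modulo $p$ on $\Z[1/p]$, then Lemma \ref{cusps} would
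show that $\bar\phi(\gamma)$ depends only on the lower right entry of $\gamma$
modulo $N$. The operator $T_\ell$ acts on such a homomorphism by $\ell+1$. Since
it acts on $\bar\phi$ by $a_\ell$, this is a contradiction.
\end{proof}

As in \cite{MTT}, the formula
\[ \nu(a+p^m\Zp)=\al^{-m}[a/p^m]-\al^{-m-1}[a/p^{m-1}]\qquad(m\geq1,\ p\nmid a) \]
defines a measure on $\Zp^\times$ of total mass $(1-\al^{-1})^2[0]$. Put
\[ \mathcal L=\varprojlim_m\sum_{a\in\Ga_m}\eps(a)\nu(a+p^m\Zp)\gamma_a\in\La. \]
Let $\rho$ be a nontrivial character of $\Ga$ of finite order, and let $p^r$ be
the conductor of $\chi=(\eps\rho)^{-1}$. Writing $\tau$ for the Gauss sum,
Birch's formula gives
\begin{equation}\label{interpolation}
\rho(\mathcal L)=\al^{-r}\tau(\bar\chi)L(E,\chi,1)/\Omega .
\end{equation}
For $\eps=1$, the next statement is due to He and Yan \cite{HY}.

\begin{lem}\label{analytic}
The element $\mathcal L$ is not divisible by $p$.
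\end{lem}

\begin{proof}
Otherwise $\nu$ vanishes modulo $p$. Then $[a/p^m]\equiv\al^{-m}[0]$ for
$p\nmid a$, by induction on $m$. The total mass shows that $\al\equiv1$ or
$[0]\equiv0$. In both cases $[r]$ is constant modulo $p$ on $\Z[1/p]$, contrary
to Lemma \ref{nonconstant}.
\end{proof}

\subsection{Kato's classes}

We use $\omega_E$ to regard the formal logarithm $\log_E$ and the dual
exponential $\exp^*$ as taking values in the local field.

\begin{thm}[Kato]\label{Kato}
There are classes $z_n\in H^1(\Q(\mu_n),T_pE)$, unramified at the finite primes
not dividing $Np$, for $n=p^m$ and $n=\ell p^m$, where $m\geq2$ and $\ell$ runs
over all but finitely many primes. They have the following properties.
\begin{enumerate}
\item[$(a)$] They are compatible under corestriction as $m$ varies.
\item[$(b)$] The corestriction of $z_{\ell p^m}$ to $\Q(\mu_{p^m})$ is
$(1-a_\ell\ell^{-1}\sigma_\ell^{-1}+\ell^{-1}\sigma_\ell^{-2})z_{p^m}$.
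\item[$(c)$] There is $u\in\La\setminus p\La$ such that, for every nontrivial
character $\rho$ of $\Ga_m$ and $\chi=(\eps\rho)^{-1}$,
\[ \sum_{a\in(\Z/p^m)^\times}\chi(a)\sigma_a\exp^*(z_{p^m})
=\rho(u)L(E,\chi,1)/\Omega. \]
\end{enumerate}
\end{thm}

\begin{proof}
We explain the normalization. Take the integral classes
${}_{c,d}z^{(p)}_n(f,1,1,\xi,\mathrm{prime}(nN))$ of \cite[(8.1.3)]{Ka}, where
$\xi\in\mathrm{SL}_2(\Z)$ and $c,d>1$ are prime to $6p$ and congruent to $1$
modulo $N$. They are defined for every $p$, including $p=2$, and their
coefficients lie in $V_{\Zp}(f)(1)$. A modular parametrization identifies the
realizations of $f$ with those of $H^1(E)$. Since $E[p]$ is irreducible, all
Galois stable lattices are homothetic. We may thus scale this identification by
a power of $p$ so that $V_{\Zp}(f)(1)=T_pE$. Now (a) and (b) are
\cite[Proposition 8.12]{Ka}.

The Betti classes $\delta(f,1,\xi)$ generate $V_{\Zp}(f)$, because the paths
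$\xi\{0,\infty\}$ generate the homology of $X_1(N)$ relative to the cusps. The
cycle on $E$ with period $\Omega$ is primitive. So we can choose $\xi$ such that
$\delta(f,1,\xi)$ takes a $p$-adic unit value on this cycle. Evaluate the
identity of \cite[Theorem 6.6]{Ka} on the cycle and apply
\cite[Theorem 9.7]{Ka}. This gives (c), with $u$ the product of that unit, the
two factors attached to $c$ and $d$, and the Euler factors at the primes
dividing $N$. Each of these factors has the form $x+y\gamma$ with
$x\in\Zp^\times$, $y\in\Zp$ and $1\neq\gamma\in\Ga$. Hence $p\nmid u$.
\end{proof}

We shall pair these classes with local points. The use of Honda theory for this
purpose follows Kobayashi \cite{Ko}.

\begin{lem}\label{points}
Let $\zeta=e^{2\pi i/p^m}$. There is a point $d_m$ of the formal group $\hat E$
over $\Qp(\zeta)$ such that
\[ \log_E(d_m)=(\sigma_5-5)\sum_{j=0}^{m-1}\al^jp^{-j}(\zeta^{p^j}-1). \]
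\end{lem}

\begin{proof}
For a power series $h$, write $\varphi h=h((1+X)^p-1)$ and $\Phi h=h(X^p)$. Put
\[ g=(1+X)^5-1-5X,\qquad h=\sum_{j\geq0}\al^jp^{-j}\varphi^jg. \]
As $X^2$ divides $g$, the sum converges on the open unit disc, and $h(\zeta-1)$
is the required logarithm. We have $(p-\al\varphi)h=pg$ and
\[ (1+X)h'=\sum_{j\geq0}\al^j\varphi^j\big((1+X)g'\big)\in\Zp\ps{X}. \]
Since $p^i/i!\in p\Zp$ for all $i\geq1$, Taylor's formula gives
$\varphi h-\Phi h\in p\Zp\ps{X}$. Hence
\[ (p-a_p\Phi+\Phi^2)h=(1-\al^{-1}\Phi)(p-\al\Phi)h\in p\Zp\ps{X}. \]
The series $\log_E$ satisfies the same congruence \cite[Theorem 9]{Ho}. By the
functional equation lemma \cite[\S2.2]{Haz}, the series $\log_E^{-1}\circ\,h$
lies in $X\Zp\ps{X}$. Let $d_m$ be its value at $\zeta-1$.
\end{proof}

Put $W=E[p]\ot\eps$, $W^+=\hat E[p]\ot\eps$ and $W^-=W/W^+$. Let
$\Psi:G_S(\Q)\to\Ga\subset\Lb^\times$ be the inverse of the natural map. Let
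$\W=W\ot\Lb$ and $\W^-=W^-\ot\Lb$, with Galois acting on $\Lb$ through $\Psi$.
Reduce the classes $z_{p^m}$ modulo $p$, twist them by $\eps$, and corestrict
them to the real subfields of the $\Q(\mu_{p^m})$. By Shapiro's lemma, we obtain
a class
\[ z\in H^1(G_S(\Q),\W). \]

\begin{prop}\label{nontorsion}
The image $z^-$ of $z$ in $H^1(\Qp,\W^-)$ is not $\Lb$-torsion.
\end{prop}

\begin{proof}
Let $(\ ,\ )$ be the local Tate pairing over $\Qp(\mu_{p^m})$, with its sign
chosen so that $(d,x)=\mathrm{Tr}(\log_E(d)\exp^*(x))$. Put
\[ \theta_m=\sum_{a\in(\Z/p^m)^\times}\eps(a)(\sigma_ad_m,z_{p^m})\gamma_a
\in\Zp[\Ga_m]. \]
Let $\rho$ be a nontrivial character of $\Ga_m$, and let $\chi=(\eps\rho)^{-1}$
have conductor $p^r$. Then
\[ \rho(\theta_m)=\Big(\sum_a\bar\chi(a)\sigma_a\log_E(d_m)\Big)
\Big(\sum_a\chi(a)\sigma_a\exp^*(z_{p^m})\Big). \]
Only the term $j=m-r$ of Lemma \ref{points} contributes to the first factor,
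which equals $(\chi(5)-5)\al^{m-r}\tau(\bar\chi)$. Put
$u_1=(\eps(5)\gamma_5^{-1}-5)u$, an element not divisible by $p$. By Theorem
\ref{Kato}(c) and (\ref{interpolation}), we have
$\rho(\theta_m)=\al^m\rho(u_1\mathcal L)$. As the trivial character kills $T$,
it follows that
\begin{equation}\label{theta}
T\theta_m=\al^mTu_1\mathcal L\quad\text{in }\Zp[\Ga_m].
\end{equation}

Put $z'_m=z_{p^m}+\eps(-1)\sigma_{-1}z_{p^m}$. Then
$\theta_m=\sum_a(\sigma_ad_m,z'_m)\gamma_a$, where $a$ now runs over the image
of $1+2p\Zp$. The Kummer class of $d_m$ modulo $p$ comes from $\hat E[p]$. So
$\theta_m$ modulo $p$ is a $\Ga$-equivariant linear function of the image of
$z'_m$ in $H^1(\Qp(\mu_{p^m}),W^-)$. This image is the restriction of the
component of $z^-$ at level $m$. If $T^ez^-=0$, we therefore have
$T^e\theta_m\equiv0\pmod p$ for every $m$. By (\ref{theta}), $p$ then divides
$T^{e+1}u_1\mathcal L$ in $\La$, contradicting Lemma \ref{analytic}.
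\end{proof}

\section{Dual Selmer groups over non-abelian fields} \label{Main}

\subsection{The residual Selmer group over $\Q^{\cyc}$} \label{overQ}

Put $\D=\Hom_{\mathrm{cts}}(\W,\mu_p)$. We write the pairing
$\langle\ ,\ \rangle$ of $\W$ with $\D$ additively, and let $\Lb$ act on $\D$ by
$\langle x,ay\rangle=\langle ax,y\rangle$. The Weil pairing and Shapiro's lemma
identify $H^1(G_S(\Q),\D)$ with $H^1(G_S(\Q^{\cyc}),W)$. Let $Y$ be the subgroup
of classes which vanish at every place of $S$.

We record three facts. First, the real place contributes no $H^1$ for $\W$,
$\D$, $\W/a\W$ or $\D[a]$, where $a\in\Lb$. This is clear for $p=3$, and for
$p=2$ it holds because $W$ is free over $\F_2[\Gal(\mathbb C/\R)]$. Second,
$\Gal(L^{\cyc}/\Q)=\Delta\times\Ga$. In particular $\D$ has no nonzero
invariants, so that
\[ H^1(G_S(\Q),\D[a])=H^1(G_S(\Q),\D)[a]\qquad(0\neq a\in\Lb). \]
Third, fix $g_0\in G_S(L)$ with $\Psi(g_0)=1+T$. It acts on $\W$ by $1+T$ and
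on $\D$ by $(1+T)^{-1}$, and it is central in $\Delta\times\Ga$. Hence $T$ kills
every class in $H^1(G_S(\Q),\W)$ or $H^1(G_S(\Q),\D)$ whose restriction to
$J=G_S(L^{\cyc})$ is zero.

The following proof uses Kolyvagin's derivative construction (see \cite{Ru})
at one auxiliary prime, which we take to split completely in $L$.

\begin{lem}\label{fine}
The group $Y$ is finite.
\end{lem}

\begin{proof}
As $Y$ is cofinitely generated over $\Lb$, it suffices to show that a fixed
power of $T$ kills its maximal divisible submodule $Y'$. For a finite prime
$v$, the group $H^0(\Q_v,\D)$ is finite. Choose $e$ such that $T^e$ kills it for
all finite $v\in S$. For $y\in Y[a]$, the class $T^ey$ then vanishes in
$H^1(\Q_v,\D[a])$ for all $v\in S$.

Fix a cocycle representing $z$. Let $y'\in Y'$, and represent it by a cocycle
with values in $\D[T^{p^n}]$ for some $n$. Both cocycles restrict to
homomorphisms on $J$. We claim that
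\begin{equation}\label{isotropic}
\langle bz(h),y'(h)\rangle=0\qquad\text{for all }h\in J,\ b\in T^e\Lb.
\end{equation}

By Chebotarev's theorem, there is a prime $\ell\notin S$ as in Theorem
\ref{Kato} with a Frobenius element $\phi$ such that $\phi$ fixes $L$ and the
$n$th layer of $\Q^{\cyc}$, $y'(\phi)=y'(h)$, and
$z(\phi)\equiv z(h)\pmod{T^{p^n}}$. Then $\ell\equiv1$ and $a_\ell\equiv2$
modulo $p$. The element $\varpi=\Psi(\phi)-1$ is nonzero and divisible by
$T^{p^n}$, and $\phi-1$ acts on $\W$ as $\varpi$. The image in $\Lb$ of the
Euler factor of Theorem \ref{Kato}(b) is a unit times $\varpi^2$.

Let $G_\ell$ be the quotient of order $p$ of $\Gal(\Q(\mu_\ell)/\Q)$. After
multiplication by a unit, the $z_{\ell p^m}$ give a class in
$H^1(G_{S\cup\{\ell\}}(\Q),\W\ot\F_p[G_\ell])$ with augmentation $\varpi^2z$.
Reduce it modulo the square of the augmentation ideal. The coefficient module
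becomes $\W\ot\F_p[\eta]/(\eta^2)$, on which $g$ acts by $(1+\kappa(g)\eta)g$.
Here $\kappa$ is a homomorphism to $\F_p$ which is ramified at $\ell$. We may
represent the class by a cocycle $\varpi^2z+\eta w$, and the cocycle relation
reads
\begin{equation}\label{cochain}
w(gg')=w(g)+gw(g')+\kappa(g)\varpi^2gz(g').
\end{equation}
On the inertia group at $\ell$, the map $w$ is a homomorphism, and so it factors
through the tame quotient of order $p$. Choose $\sigma$ in this inertia group
with $\kappa(\sigma)=1$, and put $\sigma'=\phi\sigma\phi^{-1}$. As
$\ell\equiv1\pmod p$, we have $w(\sigma')=w(\sigma)$. Applying (\ref{cochain})
to both sides of $\phi\sigma=\sigma'\phi$ gives
$(\phi-1)w(\sigma)=\varpi^2z(\phi)$. Since $\W$ is torsion-free, we conclude
that
\[ w(\sigma)=\varpi z(\phi). \]

By (\ref{cochain}), $w$ is a cocycle modulo $\varpi^2$. Choose $y\in Y'$ with
$\varpi y=y'$, and represent it by a cocycle with values in $\D[\varpi^2]$. The
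cocycles $\varpi y$ and $y'$ are cohomologous in $\D[\varpi]$, where $\phi$ acts
trivially. Hence $\varpi y(\phi)=y'(\phi)$. Now apply the global reciprocity law
to the cup product of $w$ modulo $\varpi^2$ and $by$. The local terms vanish on
$S$ by the choice of $e$, and outside $S\cup\{\ell\}$ because both classes are
unramified. So the term at $\ell$ vanishes too. As $y$ is unramified at $\ell$,
that term is, up to a nonzero constant,
\[ \langle w(\sigma),by(\phi)\rangle=\langle bz(\phi),y'(\phi)\rangle
=\langle bz(h),y'(h)\rangle \]
(see \cite[\S1.4]{Ru}). This proves (\ref{isotropic}).

Polarizing (\ref{isotropic}), we obtain for $h,h'\in J$ that
\[ \langle bz(h),y'(h')\rangle+\langle bz(h'),y'(h)\rangle=0. \]
Replace $h$ by $g_0hg_0^{-1}$ and $b$ by $(1+T)b$. This leaves the second term
unchanged, and replaces $b$ by $(1+T)^2b$ in the first. Subtracting gives
\[ \big\langle\big((1+T)^2-1\big)bz(h),y'(h')\big\rangle=0. \]
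By Proposition \ref{nontorsion}, $z$ is not torsion, so $z(J)\neq0$. The
$\Lb$-span of $z(J)$ is Galois stable, and $W$ is absolutely irreducible. This
span therefore contains $T^{e'}\W$ for some $e'$ independent of $y'$. It follows
that $T^{e+e'+2}y'$ vanishes on $J$, and hence that $T^{e+e'+3}y'=0$.
\end{proof}

\begin{prop}\label{base}
Assume $\mathbf{(Dih)}$ and that $K$ is imaginary. Then $R(E[p]/\Q^{\cyc})$ is
finite. If $p=3$, so is $R(E[3]\ot\omega/\Q^{\cyc})$.
\end{prop}

\begin{proof}
Let $R_0\subseteq R(W/\Q^{\cyc})$ consist of the classes which vanish above
$S\setminus\{p\}$. It has finite index by Lemma \ref{residual}(a). Let
$B\subseteq H^1(\Qp^{\cyc},W^+)$ be the inverse image of the localization of
$R_0$ at $p$. Then $R_0/Y$ is a quotient of $B$. By local duality, the dual of
$H^1(\Qp^{\cyc},W^+)$ is $H^1(\Qp,\W^-)$, which has rank one over $\Lb$. By
global reciprocity, $B$ is orthogonal to $\Lb z^-$. This submodule has finite
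index by Proposition \ref{nontorsion}, so $B$ is finite. Now apply Lemma
\ref{fine}.
\end{proof}

\subsection{Complex cubic fields}

Here $p=2$. Let $F$ be a complex cubic field in which $2$ splits completely,
with real place $v_0$ and primes $v_1,v_2,v_3$ above $2$. Let $A$ be an abelian
variety over $F$ with $A[2]\subseteq A(F)$ and with good ordinary reduction at
$v_1,v_2,v_3$. For $i=1,2,3$, let $C_i\subseteq A[2]$ be the $2$-torsion of the
formal group at $v_i$. Let $C_0$ be the kernel of
\[ A[2]=H^1(F_{v_0},A[2])\lra H^1(F_{v_0},A). \]
All four subspaces have dimension $\dim A$. Define $\delta$ by (\ref{delta}).
This is our first main result.

\begin{thm}\label{cubic}
With the above notation,
\[ \rank_{\Lb}\big(X(A/F^{\cyc})/2\big)=\max_{U\subseteq A[2]}\delta(U). \]
In particular, $X(A/F^{\cyc})$ is a torsion $\La$-module with $\mu=0$ if and
only if $\sum_{i=0}^3\dim(U\cap C_i)\leq2\dim U$ for every subgroup $U$ of
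$A[2]$.
\end{thm}

The proof rests on a statement about $F$ alone. Put
$\mathcal H=H^1(G_S(F^{\cyc}),\F_2)$. For $i=1,2,3$, the field $F^{\cyc}$ has a
single prime above $v_i$, with local field $\Q_2^{\cyc}$. The group
$H^1(\Q_2^{\cyc},\F_2)$ has corank one. So does the direct limit, over the
layers of $F^{\cyc}$, of the groups $\bigoplus_{w\mid v_0}H^1(\R,\F_2)$. After
choosing a basis for $\V$ of each of these two groups, localization at $v_i$
gives linear forms
\[ \lambda_i:\V(\mathcal H)\lra k\qquad(0\leq i\leq3). \]

\begin{prop}\label{generic}
The space $\V(\mathcal H)$ has a basis $h_1,h_2$ such that, after rescaling
$\lambda_0$,
\[ (\lambda_i(h_1))_{i}=(1,1,1,1),\qquad(\lambda_i(h_2))_i=(0,1,t,1+t), \]
where $t\in k$ is transcendental over $\F_2$.
\end{prop}

\begin{proof}
The permutation module on the three embeddings of $F$ is $\F_2\oplus V$, where
$V$ consists of the vectors with sum zero. By Shapiro's lemma,
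$\mathcal H=\mathcal H_1\oplus\mathcal H_2$, where
\[ \mathcal H_1=H^1(G_S(\Q^{\cyc}),\F_2),\qquad
\mathcal H_2=H^1(G_S(\Q^{\cyc}),V). \]
Here $\mathcal H_2$ is the kernel of corestriction to $\Q^{\cyc}$.

On $\V(\mathcal H_1)$ we have $\lambda_1=\lambda_2=\lambda_3$. This form is
injective by Lemma \ref{abelian}(a) for $M=\Q(\sqrt{-1})$. The form $\lambda_0$
is injective there as well. Indeed, up to finite index, the classes of
$\mathcal H_1$ which vanish at the real places are unramified outside $2$. But
the maximal totally real pro-$2$ extension of $\Q$ unramified outside $2$ is
$\Q^{\cyc}$, since its Galois group has procyclic abelianization.

On $\V(\mathcal H_2)$ we have $\lambda_1+\lambda_2+\lambda_3=0$, and
$\lambda_0=0$ because $H^1(\R,V)=0$. We claim that $\lambda_i$ is injective
there for each $i\in\{1,2,3\}$. Take a curve $y^2=(x-e_1)(x-e_2)(x-e_3)$ with
$e_j\in\Q_2$ which has good ordinary reduction; the curve $X_0(15)$ provides
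one. Number the roots so that $(e_i,0)$ lies in the formal group. By weak
approximation, choose $\vartheta\in F\setminus\Q$ whose image in
$F_{v_j}=\Q_2$ is close to $e_j$ for $j=1,2,3$. If the approximation is close
enough, the curve
\[ E:\ y^2=N_{F/\Q}(x-\vartheta) \]
has good ordinary reduction at $2$, and the point of order $2$ in its formal
group is the one attached to $v_i$. Its $2$-division field is the Galois closure
of $F$. So it satisfies $\mathbf{(Dih)}$ with $K$ imaginary. Taking the Weil
pairing with the three points of order $2$ identifies $E[2]$ with $V$, and
$\hat E[2]$ with the kernel of the $i$th coordinate. The kernel of localization
at $v_i$ on $\mathcal H_2$ is therefore $R(E[2]/\Q^{\cyc})$. It is finite by
Proposition \ref{base}, which proves the claim.

Thus both $\V(\mathcal H_j)$ have dimension at most one. By Lemma
\ref{residual}(a), their sum has dimension at least two. Suitable generators
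$h_1,h_2$ of them therefore have the stated form, with $t\neq0$ and $1+t\neq0$.
Finally, $\F_2$ is algebraically closed in $k=\F_2((T))$, so $t$ is
transcendental.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
As Galois acts trivially on $A[2]$, we have
$H^1(G_S(F^{\cyc}),A[2])=A[2]\ot\mathcal H$. Since $\V$ is exact,
$\V(R^+(A[2]/F^{\cyc}))$ consists of the elements of $A[2]\ot\V(\mathcal H)$
whose image under $\lambda_i$ lies in $C_i\ot k$ for $0\leq i\leq3$. Write such
an element as $ah_1+bh_2$ with $a,b\in A[2]\ot k$. By Proposition
\ref{generic}, the conditions say that $(a,b)\in Z_t$. The theorem follows from
Lemmas \ref{four} and \ref{residual}(b).
\end{proof}

\begin{cor}\label{elliptic}
Suppose that $A$ is an elliptic curve. Then $X(A/F^{\cyc})$ is a torsion
$\La$-module with $\mu=0$ if and only if no three of the lines
$C_0,C_1,C_2,C_3$ are equal.
\end{cor}

\begin{proof}
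We have $\delta(0)=\delta(A[2])=0$. For a line $U$, the number $\delta(U)+2$
counts the indices $i$ with $C_i=U$.
\end{proof}

\subsection{Division fields}

We return to an elliptic curve $E/\Q$ satisfying $\mathbf{(Dih)}$, with $L$,
$\Delta$ and $K$ as in Subsection \ref{symbols}. Put
$F_\infty=\Q(E[p^\infty])$ and $H=\Gal(F_\infty/\Q^{\cyc})$. The second main
result is the following.

\begin{thm}\label{division}
Assume $\mathbf{(Dih)}$. The following statements are equivalent.
\begin{enumerate}
\item[$(a)$] The field $K$ is imaginary.
\item[$(b)$] The module $X(E/F_\infty)$ is finitely generated over $\Zp\ps{H}$.
\item[$(c)$] For every number field $M\subset F_\infty$, the module
$X(E/M^{\cyc})$ is torsion with $\mu=0$.
\end{enumerate}
When they hold, the conclusion of $(c)$ is valid for every subfield $M$ of a
finite Galois $p$-extension of $L$.
\end{thm}

The main step is the passage from $\Q$ to $L$.

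\begin{prop}\label{ascent}
Assume $\mathbf{(Dih)}$. Then $R(E[p]/L^{\cyc})$ is finite if and only if $K$ is
imaginary.
\end{prop}

\begin{proof}
Put $\mathcal H=H^1(G_S(L^{\cyc}),\F_p)$ and
$R=R(E[p]/L^{\cyc})\subseteq\mathcal H\ot E[p]$.

\smallskip
\textit{The case $p=3$.} Here $\Gal(L^{\cyc}/\Q^{\cyc})=\Delta$. Write
$E[3]=V_1\oplus V_2$, where the Cartan subgroup $C=\Gal(L/K)$ acts on the line
$V_i$ by a character $\psi_i$. Then $\psi_1\psi_2=\omega$, and the characters of
$C$ are $1,\omega,\psi_1,\psi_2$. The $3$-torsion of the formal group is the
line on which inertia acts by $\omega$. We may therefore number the primes
$\mathfrak p_1,\mathfrak p_2$ of $K$ above $3$ so that this line is $V_i$ at all
primes above $\mathfrak p_i$. Let $\mathcal N_i\subseteq\mathcal H$ consist of
the classes vanishing above $\mathfrak p_i$. Then
\[ R=(\mathcal N_2\ot V_1)\oplus(\mathcal N_1\ot V_2)
=\mathrm{Ind}_C^\Delta(\mathcal N_1\ot V_2). \]
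So $R$ is finite if and only if $\mathcal N_1$ is.

If $K$ is real, then $H^1(G_S(K^{\cyc}),\mu_3)$ has corank at least two, while
its local counterpart at $\mathfrak p_1$ has corank one. Restricting to
$L^{\cyc}$, we see that $\mathcal N_1$ is infinite.

Suppose that $K$ is imaginary. As $\Delta$ has order prime to $3$, we have
\[ R(E[3]\ot\eps/\Q^{\cyc})=(R\ot\eps)^\Delta
\cong(\mathcal N_1\ot V_2\ot\eps)^C\qquad(\eps=1,\omega). \]
By Proposition \ref{base}, the $\psi_2$- and $\psi_1$-eigenspaces of
$\mathcal N_1$ are finite. The sum of the other two eigenspaces consists of the
classes in $H^1(G_S(K(\mu_3)^{\cyc}),\F_3)$ which vanish above $\mathfrak p_1$.
By Lemma \ref{abelian}(b), complex conjugation acts by $-1$ on a subgroup of
finite index of this sum. Since it exchanges $\mathfrak p_1$ and
$\mathfrak p_2$, the classes in that subgroup vanish at all primes above $3$.
They are finite in number by Lemma \ref{abelian}(a).

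\smallskip
\textit{The case $p=2$.} If $K$ is real, then $L$ is totally real of degree $6$.
By Lemma \ref{residual}(a), $\mathcal H\ot E[2]$ has corank at least $12$, while
the target of the map defining $R$ has corank $6$. So $R$ is infinite.

Suppose that $K$ is imaginary. Again $\Gal(L^{\cyc}/\Q^{\cyc})=\Delta$. Fix a
point $P$ of order $2$. Let $s\in\Delta$ be the involution fixing $P$, and let
$\tau\in\Delta$ have order $3$. Let $\mathcal N\subseteq\mathcal H$ consist of
the classes vanishing at every prime above $2$ at which $P$ lies in the formal
group. This subgroup is stable under $s$. For $x\in\mathcal H\ot E[2]$, put
$x_i=\tau^{-i}e_2(x,\tau^iP)\in\mathcal H$, where $e_2$ is the Weil pairing.
This identifies $R$ with
\[ \{(x_0,x_1,x_2)\in\mathcal N^3 : x_0+\tau x_1+\tau^2x_2=0\}, \]
on which $\tau$ acts by permuting the coordinates cyclically.

Extend scalars to $\F_4$. For $x\in\mathcal H\ot\F_4$ and
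$\zeta\in\F_4^\times$, let $x^{(\zeta)}$ be the component of $x$ in the
$\zeta$-eigenspace of $\tau$. A triple $(x,\zeta^{-1}x,\zeta^{-2}x)$ satisfies
the above relation if and only if $x^{(\zeta)}=0$. Hence
\[ R\ot\F_4\cong\bigoplus_{\zeta\in\F_4^\times}R_\zeta,\qquad
R_\zeta=\{x\in\mathcal N\ot\F_4:x^{(\zeta)}=0\}. \]
The summand $R_1$ is the $\tau$-invariant part, which is
$R(E[2]/K^{\cyc})\ot\F_4$. It is finite by Proposition \ref{base} and Lemma
\ref{residual}(c), because $K/\Q$ is a $2$-extension.

Now let $\zeta\neq1$, and write $x\in R_\zeta$ as $x=x'+x''$ with $x'=x^{(1)}$
and $x''=x^{(\zeta^{-1})}$. The class $x'$ lies in $H^1(G_S(K^{\cyc}),\F_4)$. By
Lemma \ref{abelian}(b), we have $x'+sx'=0$ for all $x$ in a subgroup of finite
index of $R_\zeta$. For such $x$, the element
\[ x+sx=x''+sx'' \]
lies in $\mathcal N\ot\F_4$ and has no $\tau$-invariant component. So it belongs
to the finite group $R_1$. Since $x''$ and $sx''$ lie in different eigenspaces
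of $\tau$, we have $x''=0$ on a smaller subgroup of finite index. The elements of
that subgroup are $\tau$-invariant and lie in $\mathcal N\ot\F_4$, so they
vanish at every prime above $2$. As $L/K$ has odd degree, they come from classes
over $K^{\cyc}$ with the same property. By Lemma \ref{abelian}(a), there are
only finitely many of them. Thus every $R_\zeta$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{division}]
Assume (a), and put $P=\Gal(F_\infty/L^{\cyc})$. This is an open pro-$p$
subgroup of $H$. By Proposition \ref{ascent} and Lemma \ref{residual}(c), the
dual of $R(E[p]/F_\infty)$ is finitely generated over $\F_p\ps{P}$. Over
$F_\infty$, a Selmer class is a homomorphism to $E[p^\infty]$, and it sends each
decomposition group above $p$ into the formal group \cite[Proposition 4.3]{CG}.
Hence $\Sel(E/F_\infty)[p]\subseteq R(E[p]/F_\infty)$, and (b) follows from
Nakayama's lemma.

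Assume (b). For $M\subset F_\infty$, put $H_M=\Gal(F_\infty/M^{\cyc})$. The
kernel of $\Sel(E/M^{\cyc})\to\Sel(E/F_\infty)^{H_M}$ lies in
$H^1(H_M,E[p^\infty])$. This group and the target are both cofinitely generated
over $\Zp$, which gives (c).

Assume (c), and take $M=\Q(E[p^2])$. This field is totally imaginary, so
$R(E[p]/M^{\cyc})$ is finite by Lemma \ref{residual}(b). Then $R(E[p]/L^{\cyc})$
is finite by Lemma \ref{residual}(c), and (a) follows from Proposition
\ref{ascent}.

For the last assertion, let $M'/L$ be a finite Galois $p$-extension, and take
$S$ to contain its ramified primes. By Proposition \ref{ascent} and Lemma
\ref{residual}(c), $R(E[p]/M'^{\cyc})$ is finite. For $M\subseteq M'$,
restriction from $M^{\cyc}$ to $M'^{\cyc}$ has finite kernel. So
$R(E[p]/M^{\cyc})$ is finite, and Lemma \ref{residual}(b) applies.
\end{proof}

\section{Miscellaneous} \label{Misc}

\subsection{Mordell--Weil groups}

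\begin{cor}
The group $A(F^{\cyc})$ is finitely generated whenever the maximum in Theorem
\ref{cubic} is zero. If $E$ satisfies $\mathbf{(Dih)}$ with $K$ imaginary, then
$E(\Q(E[p^n])^{\cyc})$ is finitely generated for every $n$.
\end{cor}

\begin{proof}
We recall Mazur's argument in the first case; the second is identical. The
Selmer group over $F^{\cyc}$ has finite $\Zp$-corank, and the torsion subgroup
of $A(F^{\cyc})$ has finite order $d$ by \cite{Rib}. So the ranks over the layers
$F_n$ are bounded. Choose $n$ for which the rank is maximal. For
$x\in A(F^{\cyc})$ and $g\in\Gal(F^{\cyc}/F_n)$, the point $gx-x$ is torsion.
Hence $dx\in A(F_n)$, and the assertion follows.
\end{proof}

\subsection{Examples and limitations}

Over each field $F$ of Theorem \ref{cubic}, every configuration of four lines
in $\F_2^2$ arises from elliptic curves with infinitely many $j$-invariants. To
see this, take $y^2=(x-e_1)(x-e_2)(x-e_3)$ with $e_j\in F$. By weak
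approximation, we may prescribe the order of the $e_j$ at $v_0$, and make them
close at each of $v_1,v_2,v_3$ to any chosen permutation of the three $2$-adic
roots used in the proof of Proposition \ref{generic}.

For $p=2$, Theorem \ref{division}(a) is satisfied by every curve over $\Q$ with
good ordinary reduction at $2$, negative discriminant and no rational point of
order $2$. For $p=3$, the modular curve attached to the normalizer of a split
Cartan subgroup is the projective line over $\Q$. The curves of conductor $121$
with complex multiplication by $\Q(\sqrt{-11})$ give a rational point on it. The
rational points close to this one in both the real and the $3$-adic topology
give, after suitable quadratic twists, infinitely many curves without complex
multiplication which satisfy $\mathbf{(Dih)}$ with $K$ imaginary.

The restriction to $p\leq3$ is used in Lemma \ref{analytic}. For larger $p$, the
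coefficients of $\mathcal L$ are sums of $(p-1)/2$ values of $\nu$, and Lemma
\ref{nonconstant} does not control such sums. When the maximum in Theorem
\ref{cubic} is positive, or when $K$ is real in Theorem \ref{division}, we have
shown that the dual Selmer groups in question are not all finitely generated
over $\Zp$. Our arguments do not decide whether they are torsion in those cases.

\end{document}
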